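# Storage capacity of linked Ashkin-Teller neural networks at extensive loading

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ashkin-Teller neural networks with Hebbian couplings and $p=\alpha N$ linked patterns are studied rigorously. For two neurons per site, every pattern is shown to be enclosed by an extensive energy barrier when $\alpha\le0.24$. The linking is then allowed to be any binary linear code, and the retrieval boundary of long random codes is found exactly at every load and temperature. At low temperature it is given by the Shannon capacity of the binary-input Gaussian channel with noise variance $\alpha$. No code or choice of coupling strengths retrieves with vanishing error beyond this capacity. The optimal information content is therefore $1/(2\ln2)\approx0.72$ bits per coupling, almost four times the best prediction for the two-neuron network.

## 1 Introduction

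According to replica theory, the Hopfield model [1] retrieves about $0.138N$ patterns [2]. Rigorous lower bounds on its capacity mostly rest on energy barriers around the patterns [3,4]. Stojnic [5] obtains $0.130$ for this notion of capacity, and the free energy has recently been determined [6]. For Potts neurons there are replica estimates [7] and rigorous counterparts of the early Hopfield results [8].

Bollé and Kozłowski [9] introduced the Ashkin-Teller neural network (ATNN). It has two neurons at each site and a third Hebbian coupling acting on their product. For finitely many patterns they found improved retrieval when the third pattern is *linked*, that is, equal to the product of the other two. Their replica-symmetric analysis of extensive loading [10] predicts $p\approx0.276N$ at zero temperature. This is $0.184$ pattern bits per coupling, and the maximum over couplings and temperatures is $0.185$. We know of no rigorous result for the ATNN at extensive loading, and of no determination of how much linking can gain.

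Here we address both points. Theorem 1 concerns the original network. It proves retrieval of $0.24N$ patterns, or $0.16$ bits per coupling, which is above the Hopfield value. It also shows that the retrieval states of [9] survive a positive load at every temperature below their transition.

Theorem 2 is the main result. The link of [9] is a parity check, and we replace it by an arbitrary linear code. We obtain the exact retrieval phase diagram for long random codes, together with a converse that holds for all codes and all coupling strengths.

Several ingredients come from earlier work. The Gaussian comparison follows [5], the treatment of small loads follows [11], and the contraction of errors goes back to Komlós and Paturi [12]. The single-site estimates are random-coding arguments, and their temperature dependence is that of finite-temperature decoding [13]. The constant $1/(2\ln2)$ is known from signal-to-noise and mean-field analyses of sparse patterns [14], whereas our patterns are unbiased. Codes have also been used to impose constraints across the sites of a memory [15]. In our networks the sites of a pattern are independent.

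Section 2 defines the model. Section 3 develops the static and dynamic estimates. Section 4 states and proves the theorems, and Section 5 draws conclusions.

## 2 The model

Each of $N$ sites carries $n\ge1$ binary neurons. We choose $L$ distinct nonempty products of these neurons whose values determine the neurons. The state $x_i=(x_{i1},\dots,x_{iL})$ of site $i$ then lies in a multiplicative subgroup $\mathcal C\subset\{\pm1\}^L$ with $2^n$ words. We call $\mathcal C$ the *linking code* and $n/L$ its rate. The components of a uniform word are pairwise independent uniform signs. Products of words are taken componentwise, and $\mathbf 1$ is the all-plus word.

The patterns $\xi_i^\mu$, $\mu\le p$, are independent and uniform on $\mathcal C$, with $p/N\to\alpha$. For strengths $J_a\ge0$ the Hamiltonian is

$$H(x)=-\frac12\sum_{a=1}^LJ_a\sum_{i,j}W^a_{ij}x_{ia}x_{ja},\qquad W^a_{ij}=\frac1N\sum_\mu\xi^\mu_{ia}\xi^\mu_{ja}\quad(i\ne j),\qquad W^a_{ii}=0. \tag{1}$$

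The linked network of [9] is $\mathcal C=\{(s,\sigma,s\sigma)\}$. The patterns contain $pnN$ bits, and we count $LN^2$ couplings. At rate $R$ there are thus $\alpha R$ bits per coupling, which is the normalisation of [10].

The local fields are $h_{ia}(x)=\sum_jW^a_{ij}x_{ja}$. Each site is updated at rate one, and takes the value $\mathbf c\in\mathcal C$ with probability proportional to $\exp(\beta\sum_aJ_ah_{ia}c_a)$, where $\beta=1/T$. At $T=0$ it takes a uniformly chosen maximiser. The retrieval error and the overlaps are

$$D_\mu(x)=\#\{i:x_i\ne\xi_i^\mu\},\qquad m_a^\mu(x)=\frac1N\sum_i\xi^\mu_{ia}x_{ia}.$$

"With high probability" (w.h.p.) refers to the patterns as $N\to\infty$ with the code fixed. A statement about the dynamics holds *for an exponential time* if, for some $c>0$, it holds up to time $e^{cN}$ with probability at least $1-e^{-cN}$.

## 3 The method

We start with a bound on the couplings. Put $\bar\delta=\delta\ln(e/\delta)$ and $\kappa(\delta)=C(\sqrt{(1+\alpha)\bar\delta}+\bar\delta)$, with $C$ a large absolute constant. Note that $\kappa(\delta)\to0$ as $\delta\to0$.

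**Lemma 1.** *For fixed $\delta\in(0,1]$, w.h.p. every principal submatrix of every $W^a$ with at most $\delta N$ rows has norm at most $\kappa(\delta)$.*

*Proof.* By [16, Theorem 4.6.1], an $l\times k$ matrix $X$ of independent signs satisfies

$$\|X^TX-lI\|\le C\big[\sqrt l(\sqrt k+t)+(\sqrt k+t)^2\big] \tag{2}$$

except with probability $2e^{-t^2}$. Take $l=p$, $k=\lfloor\delta N\rfloor$ and $t^2=2\bar\delta N$, and sum over the at most $e^{\bar\delta N}$ sets of sites. ∎

### 3.1 Statics

In this subsection $\mathcal C=\{(s,\sigma,s\sigma)\}$ and $J_a=1$. Fix $\mu$ and multiply all states and patterns by $\xi^\mu$. Pattern $\mu$ becomes $\mathbf 1$, and the others become independent uniform words $\zeta_i^\nu$. Let $M(x)$ be the vector of overlaps with these other patterns. Then

$$-H/N=\tfrac12\sum_a(m_a^\mu)^2+\tfrac12|M|^2-\tfrac{3p}{2N}. \tag{3}$$

A wrong site has *type $a$* if only its component $a$ equals $+1$. Let $\varepsilon_aN$ be the number of such sites, and write $a',a''$ for the other two indices. With $\varphi,\Phi$ the standard normal density and distribution function, put $I(v)=\varphi(\Phi^{-1}(v))$.

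**Lemma 2.** *For every $\gamma>0$, w.h.p., for all $\mu$ and $x$,*

$$\tfrac12|M(x)|^2\le\gamma+\sup_{r,s\in\mathbb R^3}\sum_a\Big[r_a\sqrt\alpha-\tfrac12r_a^2-\tfrac12s_a^2+2I(\varepsilon_a)\sigma_a\Big],$$

*where $\sigma_a^2=r_{a'}^2+r_{a''}^2+\frac\pi2(s_{a'}^2+s_{a''}^2)$.*

The variables $s_a$ account for patterns with a macroscopic overlap, which cannot be replaced by Gaussian ones.

*Proof.* **Reduction.** By Lemma 1, $|M|\le K$ for a constant $K$. Fix $\theta>0$. The set $S=\{\nu:|M^\nu|>\theta\}$ has at most $K^2/\theta^2$ elements. We have $\frac12|M|^2=z\cdot M-\frac12|z|^2+o(1)$ when $|z-M|=o(1)$. Obtain such a $z$ by rounding towards zero, on a grid of mesh $1/N$, the entries of $M$ on $S$ and the norms of the three vectors $M_a$ off $S$. Let $s_a$ and $r_a$ be the norms of $z_a$ on and off $S$.

There are polynomially many choices of $(\mu,\varepsilon_a,S,z|_S,r_a)$. For each choice put $V=\max_{x,z}z\cdot M(x)$, where $x$ and $z$ have these data and $|z^\nu|\le\theta$ off $S$. This is a convex, $K/\sqrt N$-Lipschitz function of the independent bounded vectors $\zeta_i^\nu$. By Talagrand's convex concentration inequality it exceeds its mean by a fixed amount only with exponentially small probability. It therefore suffices to show, uniformly in the choice, that

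$$\mathbb EV\le\sum_a\big[r_a\sqrt\alpha+2I(\varepsilon_a)\sigma_a\big]+\gamma/2. \tag{4}$$

**Gaussian replacement off $S$.** Restrict $z$ to a $\gamma'$-net of size at most $(3K/\gamma')^{3p}$. Replace the maximum by

$$F=(\lambda N)^{-1}\ln\sum_{x,z}e^{\lambda Nz\cdot M(x)}.$$

For binary or Gaussian entries, this changes the expectation by at most $C\gamma'+C(\gamma')/\lambda$.

For $\nu\notin S$, interpolate by $U_i^\nu=\zeta_i^\nu\cos t+G_i^\nu\sin t$, with $G_i^\nu$ standard Gaussian in $\mathbb R^3$. Each such vector satisfies $\mathbb E\dot U=0$ and $\mathbb E\,\dot U\otimes U=0$. Expanding $\mathbb E[\dot U\cdot\nabla_UF]$ about $U=0$ therefore leaves only the third derivatives of $F$. These are at most $C\lambda^2N^{-1}\langle|z^\nu|^3\rangle$, where $\langle\cdot\rangle$ is the average with the weights in $F$.

Moving $U$ along the segment to $0$ changes this average by a factor of at most $e^{2\lambda\theta|U|}$, and at $U=0$ it is independent of $(U,\dot U)$. For $\lambda\theta\le1$, summing over $i$ and $\nu$ gives

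$$\Big|\frac d{dt}\mathbb EF\Big|\le C\lambda^2\,\mathbb E\Big\langle\sum_{\nu\notin S}|z^\nu|^3\Big\rangle\le C\lambda^2\theta K^2.$$

Choose $\gamma'$ small, then $\lambda$ large, then $\theta$ small. The total cost of the replacement is then below $\gamma/4$.

**Comparison.** Condition on the patterns in $S$. Writing $z_a$ for its part off $S$, compare $\sum_az_a\cdot G_ax_a$ with $\sum_a(\sqrt N\,g'_a\cdot z_a+r_a\,g_a\cdot x_a)$, where $g_a,g'_a$ are independent standard Gaussian vectors. The increment variances of the second process exceed those of the first by

$$2\sum_a(r_a^2-z_a\cdot\tilde z_a)(N-x_a\cdot\tilde x_a)\ge0.$$

The Sudakov-Fernique inequality, for processes with equal means, bounds the Gaussian version of $\mathbb EV$ by

$$\sum_ar_a\sqrt{p/N}+\mathbb E\max_x\frac1N\sum_iy_i\cdot(x_i-\mathbf 1),\qquad y_{ia}=r_ag_{ia}+\sum_{\nu\in S}z_a^\nu\zeta_{ia}^\nu.$$

Here we have subtracted the mean-zero term $N^{-1}\sum_iy_i\cdot\mathbf 1$.

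A site of type $a$ contributes $2X_{ia}$, where $X_{ia}=-y_{ia'}-y_{ia''}$. For any $t$, these sites together contribute at most $2Nt\varepsilon_a+2\sum_i(X_{ia}-t)_+$. The signs in $X_{ia}$ are independent, and a sign can be written as $\mathbb E[\sqrt{\pi/2}\,Z\mid\operatorname{sign}Z]$ with $Z$ standard normal. Jensen's inequality gives $\mathbb E(X_{ia}-t)_+\le\mathbb E(\sigma_aZ-t)_+$. Finally,

$$\inf_t\,[t\varepsilon_a+\mathbb E(\sigma_aZ-t)_+]=\sigma_aI(\varepsilon_a),$$

which proves (4). ∎

### 3.2 Dynamics

The code and the strengths are now arbitrary. Let $Y\in\mathbb R^L$ have independent $\mathcal N(1,\alpha)$ components, and put $y_i^\mu=\xi_i^\mu h_i(\xi^\mu)$.

**Lemma 3.** *For bounded Lipschitz $F$, $\max_\mu|N^{-1}\sum_iF(y_i^\mu)-\mathbb EF(Y)|\to0$ in probability.*

*Proof.* Divide the sites into blocks of size between $\sqrt N$ and $2\sqrt N$. With $\zeta^\nu=\xi^\mu\xi^\nu$ and $i$ in block $B$,

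$$y_i^\mu=(1-\tfrac1N)\mathbf 1+\sum_{\nu\ne\mu}\zeta_i^\nu Q^\nu+\frac1N\sum_{\nu\ne\mu}\sum_{j\in B\setminus\{i\}}\zeta_i^\nu\zeta_j^\nu,\qquad Q^\nu=\frac1N\sum_{j\notin B}\zeta_j^\nu.$$

By the inequalities of Hoeffding and Bernstein, the following hold outside an event of probability $e^{-cN^{1/4}}$:

- each component of the last term is at most $N^{-1/8}$ in modulus;
- $|Q_a^\nu|\le N^{-1/4}$ for all $a,\nu$;
- $\sum_\nu(Q_a^\nu)^2=\alpha+o(1)$ for all $a$.

Given the patterns outside $B$, the middle terms for $i\in B$ are independent and identically distributed, with covariance $\operatorname{diag}\big(\sum_\nu(Q_a^\nu)^2\big)$. Lindeberg's theorem makes them asymptotically $\mathcal N(0,\alpha I)$. Apply Hoeffding's inequality within each block, and take a union bound over blocks and patterns. ∎

Let $\ell(y)$ be the probability that a site updated in the field $y$ does not take the value $\mathbf 1$. Let $\ell_\eta^+(y)$ and $\ell_\eta^-(y)$ be the supremum and infimum of $\ell(y+w)$ over $|w|\le\eta\sqrt L$. The next lemma replaces the low-loading flow equations of [9] by flow inequalities.

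**Lemma 4.** *Given $\eta>0$, there are $\delta_0>0$ and $A\ge1$, depending only on $\alpha$ and $\eta$, with the following property. For every $\gamma>0$, w.h.p., for all $\mu$ and all initial states, and for an exponential time,*

$$D_\mu(t)/N\le e^{-t/2}D_\mu(0)/N+2\,\mathbb E\ell_\eta^+(Y)+\gamma\quad\text{until $D_\mu$ first exceeds }2\delta_0N, \tag{5}$$

$$D_\mu(t)/N\ge A^{-1}(1-e^{-At})\,\mathbb E\ell_\eta^-(Y)-\gamma. \tag{6}$$

*Proof.* Write $D=D_\mu(x)$ and $w_i=\xi_i^\mu[h_i(x)-h_i(\xi^\mu)]$. The drift of $D$ is exactly

$$v(x)=\sum_i\ell(y_i^\mu+w_i)-D.$$

Let $B=\{i:|w_i|>\eta\sqrt L/2\}$. Since $|x-\xi^\mu|^2\le4LD$, Lemma 1 gives $|B|\le16\kappa(1)^2D/\eta^2$.

There is a better bound when $1\le D\le2\delta_0N$. Take $B'\subset B$ of size $\min(|B|,D)$, and apply Lemma 1 to the union of $B'$ and the wrong sites. This gives $|B'|\le16\kappa(4\delta_0)^2D/\eta^2$. Choose $\delta_0$ so that the right side is at most $D/2$. Then $|B|\le D/2$. For $D=0$ the set $B$ is empty.

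Outside $B$, the term $\ell(y_i^\mu+w_i)$ lies between $\ell^-_{\eta/2}(y_i^\mu)$ and $\ell^+_{\eta/2}(y_i^\mu)$. A bounded Lipschitz function can be inserted between $\ell^\pm_{\eta/2}$ and $\ell^\pm_\eta$. For the upper sign one is $\sup_w[\ell(y+w)-(2|w|/(\eta\sqrt L)-1)_+]$, and the lower sign is analogous. With $A=1+16\kappa(1)^2/\eta^2$, Lemma 3 therefore gives

$$N(\mathbb E\ell_\eta^--o(1))-AD\le v(x)\le N(\mathbb E\ell_\eta^++o(1))-D/2. \tag{7}$$

The lower bound holds for all $x$, and the upper bound for $D\le2\delta_0N$.

The martingale $D(t)-D(0)-\int_0^tv$ has unit jumps at total rate at most $N$. By the exponential martingale inequality, its oscillation on a unit time interval exceeds $\gamma'N$ with probability at most $e^{-c'N}$. Hence, for an exponential time, all these oscillations are at most $\gamma'N$. Integrate (7) with the kernels $e^{-(t-s)/2}$ and $e^{-A(t-s)}$. After integration by parts on each unit interval, the martingale contributes at most $C\gamma'N$. This proves (5) and (6). ∎

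## 4 Results

### 4.1 Two neurons per site

Take $\mathcal C=\{(s,\sigma,s\sigma)\}$ and $J_a=1$. Put $u=\Phi(-2)=0.022750\ldots$ and $\varepsilon=3u\approx0.068$. Let $\mathbf m\in\mathbb R^{3p}$ be the vector of all overlaps. Let $\mathbf m_*^\mu$ be the simple Mattis state of [9], with its three overlaps with pattern $\mu$ equal to $m=m(T)$ and all others zero.

**Theorem 1.**

*(a) If $\sqrt\alpha\le0.49$, then w.h.p., for all $\mu$ and all $x$ with $D_\mu(x)=\lfloor\varepsilon N\rfloor$,*

$$H(x)-H(\xi^\mu)\ge N\big[0.0005+0.34\,(0.49-\sqrt\alpha)\big]. \tag{8}$$

*There is $\delta>0$ such that, if $T+\sqrt\alpha\le0.49$, the dynamics started from any state with $D_\mu\le\delta N$ keeps $D_\mu<\varepsilon N$ for an exponential time.*

*(b) Let $0<T<4/(3\ln3)=1.213\ldots$, and let $\rho>0$ be small enough. There are $\alpha_0,c>0$ such that, for $\alpha<\alpha_0$, w.h.p. and for all $\mu$, the Gibbs weight of $\{\rho\le|\mathbf m-\mathbf m_*^\mu|\le2\rho\}$ is at most $e^{-cN}$ times that of $\{|\mathbf m-\mathbf m_*^\mu|<\rho\}$.*

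*Proof of (a).* By continuity we may neglect rounding and take $\sum_a\varepsilon_a=\varepsilon$. Then $m_a^\mu=1-2\varepsilon+2\varepsilon_a$. Bernstein's inequality gives $|M(\xi^\mu)|^2\to3\alpha$ uniformly in $\mu$. By (3) and Lemma 2, $[H(\xi^\mu)-H(x)]/N\le\Delta+o(1)$, where $I_a=I(\varepsilon_a)$ and

$$\Delta=-4\varepsilon+2\varepsilon^2+2\sum_a\varepsilon_a^2+\sup_{r,s}\sum_a\Big[-\tfrac12(r_a-\sqrt\alpha)^2-\tfrac12s_a^2+2I_a\sigma_a\Big].$$

Shifting each $r_a$ by $\sqrt\alpha$ shows that $\Delta$ is convex in $\sqrt\alpha$. It suffices to bound it at $\sqrt\alpha=0$ and at $\sqrt\alpha=0.49$.

We have $I'(v)=\tau:=-\Phi^{-1}(v)$ and $I''=-1/I$. Put $I_0=I(u)=0.053991\ldots$. Concavity gives

$$\sum_aI_a\le3I_0<0.162,\qquad I_{a'}+I_{a''}\le2I_0+2u<0.154.$$

For $\omega>0$ use $2\sigma_a\le\omega+\sigma_a^2/\omega$, and set $\chi_a=2(I_{a'}+I_{a''})/\omega$. If every $\chi_a\le2/\pi$, the terms in $s$ are nonpositive. Maximising over $r$ then yields

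$$\Delta\le-4\varepsilon+2\varepsilon^2+2\sum_a\varepsilon_a^2+\omega\sum_aI_a+\frac\alpha2\sum_ak(\chi_a),\qquad k(\chi)=\frac\chi{1-\chi}. \tag{9}$$

At $\alpha=0$ take $\omega=0.5$, so that $\chi_a<0.62$. Then $\Delta\le-4\varepsilon+4\varepsilon^2+0.081<-0.17$.

At $\sqrt\alpha=0.49$ take $\omega=0.9$, so that $\chi_a<0.35$. At the symmetric point $\varepsilon_a=u$ we have $\chi_a=\chi_0=4I_0/0.9\in(0.2399,0.24)$. The right side of (9) there equals

$$(-12u+24u^2)+2.7I_0+\tfrac32\alpha k(\chi_0)<-0.26057+0.14578+0.11374<-0.001.$$

We check that the symmetric point is the maximum. Put $d_a=I_a-I_0$ and $d=\sum_ad_a\in[-0.162,0]$. Then $\chi_a-\chi_0=2(d-d_a)/0.9$, and

$$k(\chi)-k(\chi_0)=\frac{\chi-\chi_0}{(1-\chi_0)^2}+\frac{(\chi-\chi_0)^2}{(1-\chi_0)^2(1-\chi)}.$$

The excess of (9) over its symmetric value is therefore at most

$$2\sum_a(\varepsilon_a-u)^2+1.8\,d+1.6\Big(d^2+\sum_ad_a^2\Big)\le\sum_aj(\varepsilon_a),$$

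where $j(v)=2(v-u)^2+1.5(I(v)-I_0)+1.6(I(v)-I_0)^2$. Now

$$j''=0.8+3.2\tau^2-\frac{1.5-3.2I_0}{\varphi(\tau)}<0,$$

because $(0.8+3.2\tau^2)\varphi(\tau)\le0.8\varphi(0)+6.4\varphi(\sqrt2)<1.26<1.5-3.2I_0$. Hence $\sum_aj(\varepsilon_a)\le3j(u)=0$.

Interpolating between the two endpoints gives $\Delta\le-0.001-0.34(0.49-\sqrt\alpha)$, and (8) follows.

By Lemma 1, a starting state $x_0$ with $D_\mu\le\delta N$ has $H(x_0)\le H(\xi^\mu)+6\kappa(1)\sqrt\delta N$. For small $\delta$, every state $x$ on the shell thus has $H(x)-H(x_0)>0.34\,TN$. At $T=0$ the shell cannot be reached.

For $T>0$, reversibility bounds the probability of being at $x$ after any given number of updates by $e^{-\beta[H(x)-H(x_0)]}$. The shell has at most $e^{0.33N}$ states, since

$$-\varepsilon\ln\varepsilon-(1-\varepsilon)\ln(1-\varepsilon)+\varepsilon\ln3<0.33.$$

So each update lands on it with probability at most $e^{-0.01N}$, and a union bound finishes the proof. The same argument applies to the transition rates of [9]. ∎

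*Proof of (b).* Put $\psi(y)=\frac12|y|^2-T\ln\sum_{\mathbf c}e^{\beta y\cdot\mathbf c}$. This is the free energy function of the mean-field four-state Potts model at inverse temperature $4\beta$. For $4\beta>3\ln3$ its global minima are exactly the four points $m\mathbf c$ [17]. Call the minimum value $\psi_*$.

For $z\in\mathbb R^{3p}$ put $y_{ia}(z)=\sum_\nu z_a^\nu\xi_{ia}^\nu$, and define $f$ by

$$e^{-\beta Nf(z)}=\sum_xe^{\beta N(z\cdot\mathbf m-|z|^2/2)}.$$

By (2) with $l=N$ and $k=p$, the sum $N^{-1}\sum_i|y_i(z)|^2$ differs from $|z|^2$ by at most $C\sqrt{\alpha_0}|z|^2$. Hence

$$f(z)\ge\frac1N\sum_i\psi(y_i(z))-C\sqrt{\alpha_0}|z|^2,\qquad f(\mathbf m_*^\mu)=\psi_*.$$

Let $z=\mathbf m_*^\mu+v$ with $\rho\le|v|\le2\rho$, and fix a large constant $B$. At most $2N/B^2$ sites have $|y_i(v)|>B|v|$. By Lemma 1 they contribute at most $(\alpha_0+\kappa(2/B^2))|v|^2\le|v|^2/4$ to $N^{-1}\sum_i|y_i(v)|^2$. The sites with $|y_i(v)|<|v|/2$ also contribute at most $|v|^2/4$. So at least $N/(4B^2)$ sites have $\rho/2\le|y_i(v)|\le2B\rho$.

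If $2B\rho\le m$, the corresponding $y_i(z)$ are at distance at least $\rho/2$ from all minima of $\psi$. Therefore $f(z)\ge\psi_*+c(\rho)-C\sqrt{\alpha_0}$, with $c(\rho)>0$.

Use the unnormalised Gibbs weights $e^{\beta N|\mathbf m|^2/2}$. Cover the annulus by a $\gamma$-net of at most $(C/\gamma)^{3p}$ points. Its weight is then at most

$$(C/\gamma)^{3p}\exp\big\{-\beta N[\psi_*+c(\rho)-C\sqrt{\alpha_0}-\gamma^2/2]\big\}.$$

The weight of the inner ball is at least $e^{-\beta N\psi_*}$ times its probability under the product law proportional to $\prod_ie^{\beta m\xi_i^\mu\cdot x_i}$. Under this law the mean of $\mathbf m$ is within $C\sqrt{\alpha_0}$ of $\mathbf m_*^\mu$, by (2), and its total variance is at most $3p/N$. That probability thus exceeds $1/2$ for small $\alpha_0$. Choose $\gamma$ small, and then $\alpha_0$ small. ∎

### 4.2 Patterns linked by a long code

Fix $R\in(0,1)$ and put $n=\lfloor RL\rfloor$. The *random code* uses $L$ products of neurons, drawn independently and uniformly from all $2^n$ possibilities. The $2^n-1$ neuron configurations other than all-plus then give uniform, pairwise independent words. With probability at least $1-L^22^{-n}-2^{n-L}$, the result is a linking code in the sense of Section 2.

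For $(\alpha,T)\ne(0,0)$ define

$$\Lambda(b)=-\mathbb E\ln\frac{1+e^{-2bY_1}}2,\qquad R_c(\alpha,T)=\frac1{\ln2}\,\Lambda\Big(\frac1{\max(\alpha,T)}\Big). \tag{10}$$

The function $\Lambda$ is concave, with $\Lambda'(b)=\mathbb E[2Y_1/(1+e^{2bY_1})]$. For $\alpha>0$ this vanishes at $b=1/\alpha$, because the density of $Y_1$ at $-y$ is $e^{-2y/\alpha}$ times its density at $y$. For $T\le\alpha$, $R_c$ is the Shannon capacity of the channel with input $\pm1$ and Gaussian noise of variance $\alpha$.

**Theorem 2.** *In (a) and (b), take the random code and $J_a=1$. The conclusions there hold for a set of codes whose probability tends to one as $L\to\infty$.*

*(a) If $R<R_c(\alpha,T)$, there is $\delta_0>0$, independent of $L$, with the following property for each fixed $\delta\in(0,\delta_0)$. W.h.p., for all $\mu$ and every initial state with $D_\mu\le\delta_0N$,*

$$D_\mu(t)\le e^{-t/2}D_\mu(0)+\delta N\quad\text{for an exponential time.}$$

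*(b) If $R>R_c(\alpha,T)$, there is $\delta_1>0$, independent of $L$, such that w.h.p., for all $\mu$ and every initial state,*

$$D_\mu(t)\ge\delta_1N\quad\text{from $t=1$ on, for an exponential time.}$$

*(c) If $\alpha>0$ and $R>R_c(\alpha,0)$, the conclusion of (b) holds for every linking code of rate at least $R$, of any length, for all $J_a\ge0$ and all $T\ge0$. The constant $\delta_1$ depends only on $\alpha$ and $R$.*

*Proof of (a).* Put $b=1/\max(\alpha,T)\le\beta$ and $\mathcal Z(y)=\sum_{\mathbf c\ne\mathbf 1}e^{\beta y\cdot(\mathbf c-\mathbf 1)}$. Then

$$\ell(y)=\frac{\mathcal Z}{1+\mathcal Z}\le\mathcal Z^{b/\beta}\le\sum_{\mathbf c\ne\mathbf 1}e^{by\cdot(\mathbf c-\mathbf 1)}.$$

The final bound also holds at $T=0$. A perturbation with $|w|\le\eta\sqrt L$ changes $y\cdot(\mathbf c-\mathbf 1)$ by at most $2\eta L$. Given $Y$, the average of $\ell_\eta^+(Y)$ over the code is therefore at most

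$$\min\Big\{1,\ e^{2b\eta L}\,2^n\prod_a\frac{1+e^{-2bY_a}}2\Big\}.$$

By the law of large numbers, the second entry is $\exp\{L[2b\eta+R\ln2-\Lambda(b)+o(1)]\}$. It tends to zero for small fixed $\eta$. By Markov's inequality, $\mathbb E\ell_\eta^+(Y)\le\delta/4$ for a set of codes of probability tending to one.

Apply (5) with $\gamma=\delta/2$. Its right side stays below $\delta_0+\delta<2\delta_0$, so the restriction in (5) never takes effect. ∎

*Proof of (b).* The case $T\le\alpha$ follows from (c). Let $T>\alpha$, and write $\Lambda,\Lambda'$ for the values at $\beta$. Then $\Lambda'\ge0$ and $R\ln2>\Lambda$.

Given $Y$, put $U(\mathbf c)=Y\cdot(\mathbf 1-\mathbf c)/L$ and consider the product law on the full cube

$$P(\mathbf c)=2^{-L}e^{-\beta LU(\mathbf c)}\prod_a\frac2{1+e^{-2\beta Y_a}}.$$

Under the joint law of $Y$ and $\mathbf c$, $U$ is an average of independent, identically distributed terms with mean $\Lambda'$. With probability tending to one, the set $\Gamma=\{|U-\Lambda'|\le\gamma\}$ thus has $P(\Gamma)\ge1/2$, and the product above is at most $e^{L(\Lambda+\gamma)}$. It follows that

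$$2^{-L}|\Gamma|\ge\tfrac12e^{L[\beta\Lambda'-\Lambda-(\beta+1)\gamma]}.$$

For small $\gamma$, the expected number of nontrivial codewords in $\Gamma$ grows exponentially. By pairwise independence and Chebyshev's inequality, the actual number is at least half its mean with probability tending to one. Then, for all $|w|\le\eta\sqrt L$,

$$\mathcal Z(Y+w)\ge\exp\{L[R\ln2-\Lambda-(2\beta+1)\gamma-2\beta\eta-o(1)]\}\ge1,$$

provided $\gamma$ and $\eta$ are small. Hence $\mathbb E\ell_\eta^-(Y)\ge1/4$ for a set of codes of probability tending to one, and (6) applies. ∎

*Proof of (c).* By (6), it suffices to find $\eta>0$ for which $\mathbb E\ell_\eta^-(Y)$ is bounded below uniformly in the code, the strengths and the temperature.

For a subgroup $\mathcal C'$, let $\mathcal A(\mathcal C')$ be the set of fields $y$ for which $\mathbf 1$ is the unique maximiser of $\sum_aJ_ay_ac_a$ on $\mathcal C'$. Outside $\mathcal A(\mathcal C)$ we have $\ell\ge1/2$.

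Put $\eta=\theta^2$, and suppose that $Y+w\in\mathcal A(\mathcal C)$ for some $|w|\le\eta\sqrt L$. The set $S=\{a:w_a>\theta\}$ has at most $\theta^2L$ elements. Let $\mathcal C_S$ be the subgroup of words equal to $+1$ on $S$. It has at least $2^{(R-\theta^2)L}$ words. Since $J_a(1-c_a)\ge0$, we have $Y+\theta\mathbf 1\in\mathcal A(\mathcal C_S)$.

Let $\mathsf Q$ be the product of $L$ copies of $\frac12\mathcal N(1+\theta,\alpha)+\frac12\mathcal N(-1-\theta,\alpha)$. The sets $\mathbf c\,\mathcal A(\mathcal C_S)$, $\mathbf c\in\mathcal C_S$, are disjoint and have equal $\mathsf Q$-measure. Hence $\mathsf Q(\mathcal A(\mathcal C_S))\le2^{-(R-\theta^2)L}$.

The log-density of the law of $Y+\theta\mathbf 1$ with respect to $\mathsf Q$ is a sum of $L$ independent terms. Each is at most $\ln2$, and at $\theta=0$ each has mean $\Lambda(1/\alpha)$. Fix $R'$ between $R_c(\alpha,0)$ and $R$. By Chernoff's bound and continuity in $\theta$, the density exceeds $2^{R'L}$ with probability at most $e^{-c_0L}$, where $c_0>0$ is the same for all small $\theta$. Summing over $S$ gives

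$$\mathbb P\big(\ell_\eta^-(Y)<\tfrac12\big)\le e^{L\theta^2\ln(e/\theta^2)}\Big[e^{-c_0L}+2^{-(R-R'-\theta^2)L}\Big].$$

For small fixed $\theta$ this is below $1/2$ once $L\ge L_0(\alpha,R)$.

For $L<L_0$, use the event that all $Y_a<-\eta\sqrt{L_0}$. Its probability is bounded below. On it, $Y+w$ has only negative components and cannot lie in $\mathcal A(\mathcal C)$. ∎

The following corollary gives the largest gain that linking can provide.

**Corollary.** *Over all loads and rates, the supremum of the information per coupling $\alpha R$ at which the networks (1) can retrieve with an arbitrarily small fraction of errors is $1/(2\ln2)$ bits.*

*Proof.* By (a) and (c), the supremum is $\sup_\alpha\alpha R_c(\alpha,0)$. Shannon's bound for Gaussian noise gives

$$R_c(\alpha,0)\le\tfrac12\log_2(1+1/\alpha)\le\frac1{2\alpha\ln2}.$$

On the other hand,

$$\Lambda(1/\alpha)=\frac1\alpha-\mathbb E\ln\cosh(Y_1/\alpha)\ge\frac1{2\alpha}-\frac1{2\alpha^2},$$

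since $\ln\cosh y\le y^2/2$. The two bounds agree as $\alpha\to\infty$. ∎

## 5 Conclusions

The advantage of linked patterns found in [9] for finitely many patterns persists at extensive loading. The original network provably retrieves $0.24N$ patterns. For long random codes the retrieval boundary is exactly $R=R_c(\alpha,T)$. It does not depend on the temperature for $T\le\alpha$, and at low loading it reduces to $R=1-\log_2(1+e^{-2/T})$.

The information contents compare as follows. The first three rows allow a positive fraction of errors, while the last has vanishing error.

| Network | Pattern bits per coupling | Status |
|---|---|---|
| Hopfield | $0.138$ | replica theory [2] |
| Two-neuron ATNN | $0.185$ | replica symmetry [10] |
| Two-neuron ATNN | at least $0.16$ | Theorem 1 |
| Optimal linking | $1/(2\ln2)\approx0.721$ | Theorem 2, sharp |

These results have limits. Theorem 1 does not determine the exact capacity of the two-neuron network. The positive part of Theorem 2 takes $N\to\infty$ before $L\to\infty$, and an update there compares $2^n$ local states. Its converse excludes vanishing error, but says nothing about retrieval with a prescribed larger error fraction.
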